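\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\pa}{\partial}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Ch}{\check{C}}

\begin{document}

\title[Characteristic cycles of local cohomology modules]
{Computing characteristic cycles of local cohomology modules:
a counterexample and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
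The main theorem of \`Alvarez Montaner and Leykin's paper \emph{Computing
the support of local cohomology modules} states that the characteristic
cycle of $H^r_I(M)$ is obtained by pruning the cycles of the localizations
in the \v{C}ech complex. We show that this theorem is false, even when $M$
is the polynomial ring $R$, and that under its hypotheses those cycles do
not determine the answer. We give a short proof of the formula in a
restricted range. We then replace it by an algorithm that takes additional
input, is valid for every holonomic module, and uses Gr\"obner bases only
in commutative rings. For $M=R$ it needs nothing but generators of $I$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\bC[x_1,\dots,x_n]$, let $I=(f_1,\dots,f_s)\subseteq R$ be an ideal,
and let $M$ be a holonomic module over the Weyl algebra $D=A_n$. The local
cohomology modules $H^r_I(M)$ are again holonomic, and their characteristic
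cycles record their supports. The algorithms of U.~Walther \cite{Wa99} and
of T.~Oaku and N.~Takayama \cite{OT01} compute local cohomology by means of
$b$-functions and Gr\"obner bases in Weyl algebras.

J.~\`Alvarez Montaner and A.~Leykin \cite{AL06} proposed a commutative way
of computing the cycles alone. They find the cycles of the localizations
in the \v{C}ech complex from a formula of V.~Ginsburg \cite{Gi86}, in the
form given by J.~Brian\c{c}on, P.~Maisonobe and M.~Merle \cite{BMM94}, and
then cancel common components in a prescribed order. Their main result
\cite[Thm.~4.4]{AL06} asserts that, for $M$ indecomposable and subject to
a torsion condition $(\dagger)$, what survives in degree $r$ is
$CC(H^r_I(M))$. All our references are to the arXiv text of that paper.

The aim of this work was a simpler proof of that theorem. \emph{We do not
give one, because the theorem is false as stated.} Take $R=\bC[x,y]$ and
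$(f_1,f_2)=(y,x+y)$. The modules
$$R_x\qquad\text{and}\qquad (R_x\oplus R\log x)/R$$
both satisfy its hypotheses and give the same input to the pruning
algorithm. The first has no local cohomology and the second does
(Theorem~\ref{counter}). Hence no change in the cancellation rule can save
the statement. For $M=R$, pruning can erase a nonzero local cohomology
module, and it can report one that does not exist (Section~\ref{exR}).

We prove two statements in its place. Theorem~\ref{range} determines the
output of the pruning algorithm when each ideal $(f_1,\dots,f_j)$, $j<s$,
has local cohomology in at most one degree, and says exactly when that
output is then correct. Theorem~\ref{general} computes $CC(H^r_I(M))$ for
all $I$ and all holonomic $M$, with neither indecomposability nor
$(\dagger)$. Besides the cycles of the localizations, it takes a
presentation of $M$ and generators of the localizations. These data can be
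found commutatively for $M=R$ and for $M=H^i_J(R)$. So the purpose of
\cite{AL06} can still be achieved, including the computation of Lyubeznik
numbers.

The closest earlier work is the following. F.~J.~Castro-Jim\'enez and
A.~Leykin \cite{CL12} compute the annihilator of a generator of $R_f$, for
plane curves and isolated singularities, by truncating the order and
stopping when a known characteristic cycle is reached. We borrow this
idea. What we add is to bound a submodule and its quotient at the same
time, so that neither cycle has to be known in advance.
J.~\`Alvarez Montaner, O.~Fern\'andez-Ramos and P.~Gimenez \cite{AFG20}
apply the same pruning to Taylor resolutions, and observe that the result
depends on the order of the generators and need not be minimal.
Example~\ref{ex4} is an analogue of that phenomenon. We know of no earlier
record of the failure of \cite[Thm.~4.4]{AL06}. No result of \cite{AL06}
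is used in our proofs.

\section{Basics on $\cD$-modules}

We refer to \cite{HTT08} for $\cD$-modules and to \cite{BS13} for local
cohomology. Set $X=\bC^n$ and $\fm=(x_1,\dots,x_n)$. Let $F_kD$ be the
operators of order at most $k$, and let $S=\gr D=R[a_1,\dots,a_n]$. For a
finitely generated $S$-module $G$ of dimension at most $n$, put
$$[G]=\sum_{\dim S/\fq=n}\operatorname{length}(G_\fq)\,V(\fq).$$
Put $[G]=\infty$ if $\dim G>n$. Cycles are compared coefficientwise, and a
surjection $G\to G'$ gives $[G]\geq[G']$.

The characteristic cycle of a holonomic module is $CC(M)=[\gr M]$, for any
good filtration. It is additive in short exact sequences and vanishes only
for $M=0$. Localizations of holonomic modules are holonomic. For a subset
$K\subseteq D^p$, let $\sigma(K)\subseteq S^p$ be the submodule generated
by the principal symbols of its elements. If $K$ is a submodule, then
$\gr(D^p/K)=S^p/\sigma(K)$. We write $E=H^n_\fm(R)$, so that
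$CC(E)=T^*_0X$.

By a \emph{commutative computation} we mean one that uses the Leibniz rule
and the usual operations in commutative polynomial rings: syzygies,
saturation, dimension and absolute minimal primes. For computational
statements the coefficients are taken in a computable algebraically closed
subfield of $\bC$, such as $\overline{\mathbb Q}$. The cycle $[G]$ is
computable in this sense. Indeed, at a minimal prime $\fq$ of $G$ the
length is
$\sum_j\operatorname{rank}_{S/\fq}(\fq^jG/\fq^{j+1}G)$, and the sum ends
at its first zero term.

\subsection{Cycles and generators of localizations}

The next two results are needed only to produce the input of our
algorithm, in Corollary~\ref{corR} and Proposition~\ref{lyub}.

Let $0\neq f\in R$, and let $\fq\subset S$ be a prime. Extend $\fq$ to
$S_f[t]$, apply the substitution $a_i\mapsto a_i-t\,\pa_i(f)/f$, and
contract to $S[t]$. Call the resulting ideal $\fq^\#$.

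\begin{theorem}[{\cite[Thm.~3.2]{Gi86}; see also \cite[\S3]{FK00}}]
\label{ginsburg}
If $M$ is regular holonomic and $CC(M)=\sum_i m_iV(\fq_i)$, then
$CC(M_f)=\sum_i m_i\,[S[t]/(\fq_i^\#+(t))]$.
\end{theorem}

This applies to every subquotient of a finite direct sum of modules $R_g$,
since such modules are regular holonomic.

\begin{theorem}[{\cite{Sa94}; see also \cite[\S3.3]{Wa15}}]\label{saito}
Every root of the Bernstein--Sato polynomial of $f$ is a rational number
$\geq -n$. In particular $R_f=D\cdot f^{-n}$.
\end{theorem}

The last assertion holds because the functional equation gives
$f^{-j}\in D\cdot f^{-j+1}$ for all $j>n$.

\section{Algorithmic approach to the cycle of a submodule}

Let $M=P/L$ be holonomic, where $P=D^m$ has basis $e_1,\dots,e_m$ and $L$
is generated by given elements $\ell_i$. For finitely many nonzero
polynomials $g_j$, set
$$\widetilde T=\bigoplus_j P_{g_j},\qquad
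T=\bigoplus_j M_{g_j}=\widetilde T\Big/\bigoplus_j L_{g_j}.$$
Let $L_k\subseteq\widetilde T$ be the $R$-span of the elements
$g_j^{-k}\pa^\gamma\ell_i$ with $|\gamma|\leq k$, each placed in the
$j$-th summand. The $L_k$ increase, and their union is
$\bigoplus_jL_{g_j}$.

For a finite list $z=(z_1,\dots,z_p)$ in $\widetilde T$, let
$\langle z\rangle\subseteq T$ be the $D$-submodule generated by its
classes. Given a second finite list $w$, possibly empty, define
\begin{align*}
K_k(z\,|\,w)&=\Big\{Q\in(F_kD)^p \;:\;
\sum_iQ_iz_i\in L_k+\sum_j F_kD\cdot w_j\Big\},\\
U_k(z\,|\,w)&=\big[S^p/\sigma(K_k(z\,|\,w))\big].
\end{align*}

Both are obtained by commutative computations. Any finite subset of
$\widetilde T$ lies in a free $R$-module with a finite basis of elements
$g_j^{-c}\pa^\gamma e_i$. For $h\leq k$, the elements of $K_k(z\,|\,w)$ of
order at most $h$ are the $R$-linear relations among the $\pa^\gamma z_i$,
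$|\gamma|\leq h$, modulo an explicit finitely generated $R$-module. They
are thus given by a syzygy computation. The order $h$ parts of generators
of these syzygy modules, for $h=0,\dots,k$, generate
$\sigma(K_k(z\,|\,w))$.

\begin{lemma}\label{upper}
Let $Z=(\langle z\rangle+\langle w\rangle)/\langle w\rangle$. Then
$U_k(z\,|\,w)\geq CC(Z)$ for all $k$, with equality for all large $k$.
Whenever equality holds, $K_k(z\,|\,w)$ generates the kernel of the map
$D^p\to Z$ defined by $z$.
\end{lemma}

\begin{proof}
The sets $K_k=K_k(z\,|\,w)$ increase, and their union is that kernel $K$.
We have surjections
$$S^p/\sigma(K_k)\lra\gr(D^p/DK_k)\lra S^p/\sigma(K)=\gr Z,$$
which give the inequality. As $S$ is Noetherian, $\sigma(K_k)=\sigma(K)$
for large $k$. If $U_k(z\,|\,w)=CC(Z)$, then $D^p/DK_k$ is holonomic and
has the same cycle as its quotient $Z$, so it equals $Z$.
\end{proof}

\begin{algorithm}\label{sub} (Cycle and presentation of a submodule)

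\smallskip
\noindent{\sc Input:} The cycle $CC(T)$, a finite list $v$ in
$\widetilde T$ with $\langle v\rangle=T$, and a finite list $z$ in
$\widetilde T$.

\noindent{\sc Output:} The cycle and a presentation of $\langle z\rangle$.

\smallskip
For $k=0,1,2,\dots$
\begin{itemize}
\item[\textbf{(1)}] Compute $U_k(z\,|\,\emptyset)$ and $U_k(v\,|\,z)$.
\item[\textbf{(2)}] Stop if $U_k(z\,|\,\emptyset)+U_k(v\,|\,z)=CC(T)$.
\end{itemize}

\smallskip
\noindent{\sc Return:} $U_k(z\,|\,\emptyset)$ and generators of the
$R$-module $K_k(z\,|\,\emptyset)$.
\end{algorithm}

\begin{proof}[Correctness of the algorithm]
By Lemma~\ref{upper}, the two terms in (2) are upper bounds for
$CC(\langle z\rangle)$ and $CC(T/\langle z\rangle)$, and both are exact
for large $k$. These two cycles add up to $CC(T)$. So the test succeeds
for some $k$, and it succeeds only when both bounds are exact. The lemma
then gives the presentation as well.
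\end{proof}

\section{Pruning and the \v{C}ech complex}

For $\alpha\in\{0,1\}^s$ put $f_\alpha=\prod_{\alpha_i=1}f_i$ and
$|\alpha|=\sum_i\alpha_i$, and let $\varepsilon_j$ be the $j$-th unit
vector. The modules $H^r_I(M)$ are the cohomology of the \v{C}ech complex,
with terms $\Ch^r(M)=\bigoplus_{|\alpha|=r}M_{f_\alpha}$ and
differential~$d$.

We recall the pruning procedure \cite[Alg.~4.2]{AL06}. Place
$CC(M_{f_\alpha})$ at the vertex $\alpha$ of the $s$-cube. At step
$j=1,\dots,s$, consider each edge $(\alpha,\alpha+\varepsilon_j)$ with
$\alpha_j=0$. Remove from the cycles $A,B$ currently at its ends their
common part $\min(A,B)$. This leaves the positive parts $(A-B)_+$ and
$(B-A)_+$. Let $\Pi^r$ be the sum of the final cycles at the vertices with
$|\alpha|=r$. The assertion of \cite[Thm.~4.4]{AL06} is that
\begin{equation}\label{formula}
CC(H^r_I(M))=\Pi^r\qquad\text{for all }r,
\end{equation}
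whenever $M$ is an indecomposable holonomic module satisfying
\begin{itemize}
\item[$(\dagger)$] each map $M_{f_\alpha}\to M_{f_{\alpha+\varepsilon_j}}$,
with $\alpha_j=0$, is injective or has zero target.
\end{itemize}
The module $M=R$ always meets these hypotheses.

\subsection{The case $s=2$}

The modules below come from the two classical nonsplit extensions, in one
variable, between the polynomial ring and the delta module.

\begin{theorem}\label{counter}
Let $R=\bC[x,y]$, $f_1=y$, $f_2=x+y$, and set
$$M=(R_x\oplus R\log x)/R,\qquad M'=R_x.$$
Then:
\begin{enumerate}
\item $M$ and $M'$ are holonomic, indecomposable, and satisfy $(\dagger)$.
\item $CC(M_{f_\alpha})=CC(M'_{f_\alpha})$ for all $\alpha$.
\item $H^r_I(M')=0$ for all $r$, whereas
$H^1_I(M)\cong H^2_I(M)\cong E\neq0$.
\end{enumerate}
Hence \cite[Thm.~4.4]{AL06} is false, and it stays false if pruning is
replaced by any rule that depends only on the $f_i$ and the cycles
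$CC(M_{f_\alpha})$.
\end{theorem}

\begin{proof}
Put $\Delta=R_x/R$. The cycles of $R$ and $\Delta$ are $T^*_XX$ and
$T^*_{\{x=0\}}X$, so both modules are simple. There are exact sequences of
$D$-modules
$$0\to\Delta\to M\to R\to0,\qquad 0\to R\to M'\to\Delta\to0,$$
where $M\to R$ takes the coefficient of $\log x$. Thus $M$ and $M'$ are
holonomic, and (2) follows from exactness of localization and additivity.

The module $M'$ is indecomposable because it is torsion-free of rank one
over $R$. If $M$ were decomposable, it would be semisimple, having length
two, and the first sequence would split. Some $h\in R_x$ would then
satisfy $\pa_x(\log x+h)=x^{-1}+\pa_xh\in R$. This is impossible, since
$\pa_xh$ has no term of degree $-1$ in $x$.

The element $y$ acts injectively on $\Delta$, and $x$ acts locally
nilpotently, so $x+y$ acts injectively too. Both $f_i$ therefore act
injectively on $R$ and $\Delta$, hence on $M$, on $M'$ and on their
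localizations. This gives $(\dagger)$ and completes (1).

Finally, $I=\fm$ contains $x$, which acts bijectively on $M'$. So
$H^r_I(M')=0$ for all $r$. The second sequence now gives
$H^r_I(\Delta)\cong H^{r+1}_I(R)$, which is $E$ for $r=1$ and zero
otherwise. The first sequence then gives $H^1_I(M)\cong H^1_I(\Delta)$ and
$H^2_I(M)\cong H^2_I(R)$, which proves (3).
\end{proof}

\begin{remark}
The multiplicities of $T^*_0X$ in $M$, $M_{f_1}$, $M_{f_2}$, $M_{f_1f_2}$
are $0,1,1,2$, and pruning cancels them all. The faulty step in
\cite{AL06} is the Claim in \S4.2, which amounts to saying that $H^1_I(M)$
and $H^2_I(M)$ have no component in common. Its proof takes for granted
that a common component does not occur in $CC(M_{f_2})$. Here it does.
\end{remark}

\subsection{The case of cohomology in one degree}

Put $I_j=(f_1,\dots,f_j)$ and $I_0=0$. We call $I_j$ \emph{concentrated}
if $H^r_{I_j}(M)\neq0$ for at most one value of $r$.

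\begin{theorem}\label{range}
Let $M$ be holonomic, and suppose that $I_1,\dots,I_{s-1}$ are
concentrated. Then there is an integer $c$ such that $H^r_I(M)=0$ and
$\Pi^r=0$ for $r\neq c,c+1$, and
$$\Pi^r=CC(H^r_I(M))-\min\big(CC(H^c_I(M)),\,CC(H^{c+1}_I(M))\big)
\qquad(r=c,c+1).$$
In particular $\Pi^r\leq CC(H^r_I(M))$ for all $r$. Formula
\eqref{formula} holds if and only if $H^c_I(M)$ and $H^{c+1}_I(M)$ have no
characteristic component in common.
\end{theorem}

\begin{proof}
We show by induction on $j<s$ that there is $\gamma\in\{0,1\}^j$ with two
properties. First, $H^r_{I_j}(M)=0$ for $r\neq|\gamma|$. Second, writing
$H=H^{|\gamma|}_{I_j}(M)$, after step $j$ each vertex $(\gamma,\beta)$
carries $CC(H_{f_\beta})$ and all other vertices carry $0$. Here $f_\beta$
is the product of the remaining generators selected by $\beta$. For $j=0$
this holds with $H=M$.

Assume it for $j$, and put $c=|\gamma|$. The long exact sequence
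$$\cdots\to H^r_{I_{j+1}}(M)\to H^r_{I_j}(M)\to
H^r_{I_j}(M)_{f_{j+1}}\to H^{r+1}_{I_{j+1}}(M)\to\cdots$$
shows that $H^r_{I_{j+1}}(M)=0$ for $r\neq c,c+1$. It reduces to
$$0\lra H'\lra H\lra H_{f_{j+1}}\lra H''\lra0,$$
with $H'=H^c_{I_{j+1}}(M)$ and $H''=H^{c+1}_{I_{j+1}}(M)$. Localize this at
$f_\beta$, for $\beta\in\{0,1\}^{s-j-1}$. The cycles $A,B$ at the vertices
$(\gamma,0,\beta)$ and $(\gamma,1,\beta)$ then satisfy
$$A-B=CC(H'_{f_\beta})-CC(H''_{f_\beta}),$$
and step $j+1$ replaces them by $(A-B)_+$ and $(B-A)_+$. If $j+1<s$, then
$H''=0$ or $H'=0$, and the induction continues with $(\gamma,0)$ or
$(\gamma,1)$ respectively. If $j+1=s$, we obtain the stated formula.
\end{proof}

\begin{corollary}\label{true}
Formula \eqref{formula} holds when $I_1,\dots,I_s$ are all concentrated.
In particular it holds for $M=R$ when $f_1,\dots,f_s$ is a regular
sequence, and it holds under $(\dagger)$ when $s=1$ or $n=1$.
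\end{corollary}

\begin{proof}
Only the last two cases need comment. In both, each $I_j$ is principal, so
$H^r_{I_j}(M)=0$ for $r>1$. If $M_{f_i}=0$ for all $i\leq j$, then
$H^1_{I_j}(M)=0$. Otherwise, by $(\dagger)$, some $f_i$ with $i\leq j$
acts injectively on $M$, and $H^0_{I_j}(M)=0$.
\end{proof}

Thus $n$ and $s$ are as small as possible in Theorem~\ref{counter}. The
same argument shows that $(\dagger)$ always makes $I_1$ concentrated, so
Theorem~\ref{range} describes the whole case $s=2$.

\subsection{The general case}

What has to be cancelled between two consecutive terms of the \v{C}ech
complex is the cycle of the image of the differential.
Algorithm~\ref{sub} computes it.

Let $M=P/L$ be as in Section~3, and discard any $f_i$ equal to zero. Let
$N$ be an integer such that the classes of
$f_\alpha^{-N}e_1,\dots,f_\alpha^{-N}e_m$ generate $M_{f_\alpha}$ over $D$
for every $\alpha$. All large $N$ have this property. Indeed, for $Q\in D$
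and $f=f_\alpha$, the operator $f^{-k}Qf^N$ lies in $D$ once
$N\geq k+\operatorname{ord}Q$. So the submodules generated by the
$f^{-N}e_i$ increase to $M_f$, which is Noetherian. Let $v^r$ be the list
of the elements $f_\alpha^{-N}e_i\in\Ch^r(P)$ with $|\alpha|=r$.

\begin{algorithm}\label{cech} (Cycles of the \v{C}ech coboundaries)

\smallskip
\noindent{\sc Input:} The $f_i$, a presentation of $M$, the integer $N$,
and the cycles $CC(M_{f_\alpha})$.

\noindent{\sc Output:} Cycles $b^0,\dots,b^{s+1}$.

\smallskip
\begin{itemize}
\item[\textbf{(1)}] Set $b^0=b^{s+1}=0$.
\item[\textbf{(2)}] For $r=1,\dots,s$, let $b^r$ be the cycle returned by
Algorithm~\ref{sub} for $T=\Ch^r(M)$, $v=v^r$ and $z=d(v^{r-1})$.
\end{itemize}

\smallskip
\noindent{\sc Return:} $b^0,\dots,b^{s+1}$.
\end{algorithm}

\begin{theorem}\label{general}
For every ideal $I$ and every holonomic module $M$, Algorithm~\ref{cech}
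is a terminating commutative computation, and
$$CC(H^r_I(M))=\sum_{|\alpha|=r}CC(M_{f_\alpha})-b^r-b^{r+1}
\qquad(0\leq r\leq s).$$
\end{theorem}

\begin{proof}
Each list $v^r$ generates $\Ch^r(M)$, whose cycle is known from the input,
so Algorithm~\ref{sub} applies. Since $d$ is $D$-linear, $d(v^{r-1})$
generates the module $B^r$ of coboundaries. Hence $b^r=CC(B^r)$. Now
$\Ch^r(M)$ has a filtration with quotients $B^r$, $H^r_I(M)$ and
$B^{r+1}$, and the formula follows by additivity.
\end{proof}

\begin{corollary}\label{corR}
For every ideal $I\subseteq R$, the cycles $CC(H^r_I(R))$, and hence the
supports of the $H^r_I(R)$, are obtained from generators of $I$ by a
commutative computation. No Bernstein--Sato polynomial is computed.
\end{corollary}

\begin{proof}
Use $R=D/\sum_iD\pa_i$, take $N=n$ by Theorem~\ref{saito}, and compute the
$CC(R_{f_\alpha})$ by Theorem~\ref{ginsburg}. The support of a holonomic
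module is the projection to $X$ of its characteristic variety.
\end{proof}

\begin{example}
We run the algorithm on the one-variable version of Theorem~\ref{counter}.
Let $n=s=1$, $f_1=x$ and $M=D/D\ell$, where $\ell=x\pa$ or $\ell=x\pa+1$.
In both cases $CC(M)=CC(M_x)=[S/(xa)]=T^*_XX+T^*_0X$, and $N=1$ is
admissible. We have $z=(e)$ and $v=(x^{-1}e)$.

For $\ell=x\pa$, the relations $\pa e=x^{-1}\ell\in L_1$ and
$x\cdot x^{-1}e=e$ give $U_1(z\,|\,\emptyset)\leq T^*_XX$ and
$U_1(v\,|\,z)\leq T^*_0X$. The test succeeds and $b^1=T^*_XX$. So
$H^0_{(x)}(M)$ and $H^1_{(x)}(M)$ both have cycle $T^*_0X$.

For $\ell=x\pa+1$, the relations $\ell\in L_1$ and
$x^{-1}e=x^{-1}\ell-\pa e$ give $U_1(z\,|\,\emptyset)\leq[S/(xa)]$ and
$U_1(v\,|\,z)=0$. So $b^1=[S/(xa)]$, and both modules vanish.
\end{example}

\section{Examples}

\subsection{Local cohomology of the polynomial ring}\label{exR}

Formula \eqref{formula} also fails in the case $M=R$, for which it was
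mainly intended. In the first two examples we set
$$g=xyz,\qquad p=x-y,\qquad q=y-z.$$

\begin{example}[Two generators]
Let $R=\bC[x,y,z]$ and $I=(gp,gq)$. Then $I$ has the same radical as
$(g)\cap(p,q)$, and $(g,p,q)$ is $\fm$-primary. The Mayer--Vietoris
sequence gives $H^1_I(R)\cong R_g/R$ and a surjection $H^2_I(R)\to E$. But
$R_g/R$ also surjects onto $E=R_{xyz}/(R_{xy}+R_{xz}+R_{yz})$. So $T^*_0X$
is a component of both cycles, and \eqref{formula} fails by
Theorem~\ref{range}, for either order of the generators.
\end{example}

\begin{example}[A nonzero module is erased]
Let $R=\bC[x,y,z,w]$ and
$$f_1=wp,\qquad f_2=gq,\qquad f_3=wq+gp.$$
These generators imitate the familiar three equations of two planes
meeting at a point (compare \cite{SV79}). The elements $wq$ and $gp$ are
the roots of $t^2-f_3t+f_1f_2$. Hence $I$ has the same radical as
$(w,g)\cap(p,q)$. These two ideals are complete intersections of height
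two, and their sum is $\fm$-primary. By Mayer--Vietoris,
$$H^2_I(R)\cong H^2_{(w,g)}(R)\oplus H^2_{(p,q)}(R),\qquad
H^3_I(R)\cong E.$$
The module $H^2_{(w,g)}(R)=R_{xyzw}/(R_w+R_{xyz})$ surjects onto $E$, so
$CC(H^2_I(R))\geq T^*_0X$. Since $f_1,f_2$ is a regular sequence,
Theorem~\ref{range} applies, with $c=2$. It gives $\Pi^3=0$, although
$H^3_I(R)\neq0$.
\end{example}

\begin{example}[A zero module is reported as nonzero]\label{ex4}
Let $R=\bC[x,y,z]$ and
$$(f_1,f_2,f_3,f_4)=(yz,\,xy,\,z^2,\,x^2).$$
The radical of $I$ is $(x,z)$, so $H^3_I(R)=0$. A localization at a
monomial is an external product of modules in one variable. Hence $T^*_0X$
has multiplicity one in $R_{f_\alpha}$ if $xyz$ divides $f_\alpha$, and
multiplicity zero otherwise. Writing vertices as subsets of
$\{1,2,3,4\}$, it occurs at
$$12,\quad14,\quad23,\quad123,\quad124,\quad134,\quad234,\quad1234.$$
Step 1 cancels the pairs $(23,123)$ and $(234,1234)$. Step 2 cancels
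$(14,124)$. The remaining vertices $12$ and $134$ are not joined by an
edge, so both survive, and $\Pi^3\neq0$.

In the order $(z^2,x^2,yz,xy)$ every $I_j$ is concentrated, and pruning
gives the right answer by Corollary~\ref{true}. So the output also depends
on the order of the generators.
\end{example}

\begin{remark}
For the $2\times2$ minors of a generic $2\times3$ matrix, the first two
minors form a regular sequence. By Theorem~\ref{range}, pruning gives
lower bounds in this case. Granting the cycles of the localizations
computed in \cite[\S5.1]{AL06}, the conclusion $H^3_I(R)\neq0$ drawn there
is therefore justified.
\end{remark}

\subsection{Lyubeznik numbers}

The Lyubeznik number $\lambda_{r,i}(R/J)$ at the origin \cite{Ly93} is the
multiplicity of $T^*_0X$ in $CC(H^r_\fm(H^{n-i}_J(R)))$; see \cite{Al04}.
It is thus covered by the next statement.

\begin{proposition}\label{lyub}
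For any ideals $I,J\subseteq R$, the cycles $CC(H^r_I(H^i_J(R)))$ are
obtained from generators of $I$ and $J$ by a commutative computation.
\end{proposition}

\begin{proof}
We produce the input of Algorithm~\ref{cech} for $M=H^i_J(R)$. Let
$C^\bullet$ be the \v{C}ech complex of $R$ on the generators of $J$, with
generating lists $v^j$ as in Corollary~\ref{corR}. Let $Z\subseteq C^i$ be
the module of cocycles. Theorems~\ref{ginsburg} and~\ref{saito} allow us
to run Algorithm~\ref{sub} in any finite sum of localizations of $R$.

Running it on $d(v^i)$ gives generators of the relations among these
elements. Applied to $v^i$, the relations give a list $z$ generating $Z$.
Running it next on the list $(z,d(v^{i-1}))$ gives $CC(Z)$ and a
presentation of $Z$. Setting the generators $d(v^{i-1})$ equal to zero
yields a presentation of $M$ on the generators $z$. Corollary~\ref{corR}
gives $CC(M)$, and Theorem~\ref{ginsburg} then gives $CC(M_f)$ and
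$CC(Z_f)$ for each $f=f_\alpha$.

It remains to find $N$. For $N=0,1,\dots$, run Algorithm~\ref{sub} in
$(C^i)_f$ on the list $f^{-N}z$, until the returned cycle equals
$CC(Z_f)$. This happens, because the modules $\langle f^{-N}z\rangle$
increase to the Noetherian module $Z_f$. At that point $f^{-N}z$ generates
$Z_f$, and hence its quotient $M_f$. Take the largest $N$ found as
$\alpha$ varies.
\end{proof}

\section{Conclusion and open questions}

The cycles of the localizations do not determine the cycles of local
cohomology, and the pruning formula should be relied on only under extra
hypotheses such as those of Corollary~\ref{true}. Those cycles do,
however, certify when enough syzygies have been computed, and this
suffices for a commutative algorithm in general.

We have not implemented Algorithm~\ref{cech} and make no claim about its
efficiency. The Noetherian argument gives no bound for the order $k$ at
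which Algorithm~\ref{sub} stops. It would be useful to have such a bound
for $M=R$ in terms of $n$, $s$ and the degrees of the $f_i$.

\end{document}
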